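\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Commuting positive elements of Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of two commuting positive elements of a Weyl algebra need not be positive. This answers a question of Savchuk and Schm\"udgen. We settle the same question for all enveloping algebras, and use valuations to show that the Positivstellens\"atze of types III and IV fail for every Weyl algebra.
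\end{abstract}

\maketitle

\section*{Introduction}

Weyl algebras and enveloping algebras are standard test cases for noncommutative real algebraic geometry \cite{S3}. Earlier work on their positive elements includes examples that are not sums of hermitian squares \cite{FS, CS} and strict Positivstellens\"atze for elliptic elements \cite{S1, S2}.

In the commutative theory one constantly multiplies positive elements. Savchuk and Schm\"udgen \cite{SS} carried this operation over to $*$-algebras by restricting it to commuting pairs, and based a notion of preordering and two types of Positivstellensatz on it. The operation preserves positivity for bounded operators, but not for arbitrary symmetric operators on a unitary space. They left open what happens in the Schr\"odinger representation of the Weyl algebra \cite[Section 11]{SS}. This paper answers that question and measures the extent of the failure.

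\subsection{Definitions}
For $d\geq 1$, the Weyl algebra $\W(d)$ is the complex $*$-algebra generated by the hermitian operators $x_j$ and $p_j=-i\partial/\partial x_j$, $1\le j\le d$, on the Schwartz space $\cS(\R^d)$. Put
$$\W(d)_+:=\{c\in \W(d)\mid \langle c\varphi,\varphi\rangle\geq 0 \text{ for all }\varphi\in\cS(\R^d)\}.$$
The {\it negative index} $\ind(c)$ of a hermitian element $c$ is the supremum of the dimensions of the subspaces on which $\langle c\varphi,\varphi\rangle$ is negative definite. For a $*$-algebra $A$, let $\sum A^2$ be the set of finite sums of {\it hermitian squares} $z^*z$.

\begin{definition}[\cite{SS}]
\label{def0.1}
Let $A$ be a $*$-algebra without zero divisors.
\begin{enumerate}
\item[(1)]
A {\it quadratic module} is a convex cone of hermitian elements that contains $1$ and is stable under $c\mapsto z^*cz$ for all $z\in A$.
\item[(2)]
A quadratic module is a {\it noncommutative preordering} if it contains the product of any two of its elements that commute. The smallest one is written $\sum_{nc}A^2$.
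\item[(3)]
A {\it Positivstellensatz of type IV} holds for $c\in A$ if
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
c\,c_1\cdots c_k=b_1\cdots b_n,
\end{equation}
where the $c_j\in \sum A^2$ are nonzero and commute with $c$ and with each other, and the $b_j\in\sum A^2$ commute with each other. {\it Type III} is the case $k=n=1$.
\end{enumerate}
\end{definition}

\subsection{Results}
The question of Savchuk and Schm\"udgen asks whether $\W(d)_+$ is a noncommutative preordering. They note that this would give $\sum_{nc}\W(d)^2\subseteq \W(d)_+$. Even this weaker statement is false.

\begin{theorem}[Theorem \ref{thm2.2}]
\label{thm0.2}
Let $T=xpx+p\in\W(1)$. Then
$$a=(T-\tfrac32)^2-1\quad\text{and}\quad b=(T+\tfrac32)^2-1$$
are commuting hermitian squares, and $ab$ is not positive. Consequently, $\sum_{nc}\W(d)^2\not\subseteq\W(d)_+$ for all $d\geq1$.
\end{theorem}

The size of the failure depends on $d$.

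\begin{theorem}
\label{thm0.3}
Let $(a,b)$ range over the commuting pairs in $\W(d)_+$.
\begin{enumerate}
\item[(1)] {\rm (Theorems \ref{thm2.3} and \ref{thm3.2})}
If $d=1$, then $\ind(ab)$ is always finite, but it takes arbitrarily large values. For each pair, $s^*abs$ is positive for some nonzero $s\in \W(1)$.
\item[(2)] {\rm (Theorem \ref{thm2.3})}
If $d\geq 2$, then $ab$ can be unbounded below, with $\ind(ab)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Further results}
Let $N\in \W(1)$ be the number operator and $m$ a positive integer. The positive element $(N-m)(N-m-1)$ is not a sum of hermitian squares, but it satisfies a Positivstellensatz of type III \cite[Example 1]{SS}. This does not extend to all positive elements.

\begin{theorem}[Theorem \ref{thm4.4}]
\label{thm0.4}
For every $d\geq 1$ there is an element of $\W(d)_+$ for which no Positivstellensatz of type III or IV holds.
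\end{theorem}

Let $\fg$ be a finite-dimensional real Lie algebra and $G$ its simply connected group. Let $\E(\fg)$ be the complex enveloping algebra, with $X^*=-X$ for $X\in\fg$. The cone $\E(\fg)_+$ consists of the hermitian elements that are positive on the smooth vectors of every irreducible unitary representation of $G$. We call $\fg$ {\it compact} if it is the direct sum of an abelian and a compact semisimple Lie algebra.

\begin{theorem}[Theorem \ref{thm5.4}]
\label{thm0.5}
The cone $\E(\fg)_+$ is a noncommutative preordering if and only if $\fg$ is compact.
\end{theorem}

\begin{remark}
\label{rem0.6}
The Positivstellensatz of type II in \cite{SS} asks, for positive $c$, for some $s\neq0$ with $s^*cs\in\sum A^2$. We do not decide whether it holds for $\W(d)$.
\end{remark}

\section{Preliminaries}
\label{sec1}

This section collects the valuations that we need and one change of variable. Recall that $\W(d)$ is a noetherian domain, so it satisfies the Ore conditions. Our use of weighted leading forms follows Dixmier \cite{Di}.

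Assigning nonnegative degrees to the generators defines a filtration of $\W(d)$. We use three such assignments.
\begin{enumerate}
\item[(V1)]
All generators have degree $1$. Then $\gr\W(d)=\C[x_1,\dots,x_d,p_1,\dots,p_d]$.
\item[(V2)]
Here $d=1$, $\deg x=1$ and $\deg p=2$. Then $\gr \W(1)=\C[x,p]$.
\item[(V3)]
The generators $x_1,p_1$ have degree $0$ and the others have degree $1$. Then $\gr\W(d)=\W(1)\otimes\C[z_1,\dots,z_{2d-2}]$, with the $z_j$ hermitian.
\end{enumerate}
In each case the graded ring is a domain, so $-\deg$ is a valuation. We write $\sigma(c)$ for the leading form of $c\neq0$. It satisfies $\sigma(ab)=\sigma(a)\sigma(b)$ and $\sigma(a^*)=\sigma(a)^*$.

\begin{lemma}
\label{lem1.1}
Let $a,b\in \W(d)$ be nonzero.
\begin{enumerate}
\item[(1)]
If $a$ is a sum of hermitian squares, then so is $\sigma(a)$.
\item[(2)]
If $ab=ba$, then $\sigma(a)$ and $\sigma(b)$ commute. In case {\rm (V2)}, we also have $\{\sigma(a),\sigma(b)\}=0$ for the Poisson bracket with $\{x,p\}=1$.
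\end{enumerate}
\end{lemma}

\begin{proof}
(1) In all three graded rings, $\sum g_j^*g_j=0$ forces every $g_j$ to vanish. To see this, evaluate the central variables at real points. So the terms of top degree in a sum of hermitian squares cannot cancel.

(2) The first claim follows from the multiplicativity of $\sigma$. In case (V2), the commutator $[a,b]$ has degree at most $\deg a+\deg b-3$, and its component in that degree is $i\{\sigma(a),\sigma(b)\}$.
\end{proof}

Put $I=(-\pi/2,\pi/2)$ and $D=-i\,d/ds$. Note that $T=xpx+p=(1+x^2)p-ix$.

\begin{lemma}
\label{lem1.2}
Define $(Uf)(x)=(1+x^2)^{-1/2}f(\arctan x)$.
\begin{enumerate}
\item[(1)]
$U$ is an $L^2$-isometry from $C_c^\infty(I)$ onto $C_c^\infty(\R)$, and $TU=UD$.
\item[(2)]
Let $F\in \R[t]$ and $\theta\in\R$. If $F\geq0$ on $\theta+2\Z$, then $F(T)\in\W(1)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The substitution $s=\arctan x$ has $ds=dx/(1+x^2)$, which gives the first claim. Differentiating gives $(1+x^2)p\,Uf=ix\,Uf-i\,Uf'$, which is the second.

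(2) The functions $e_\lambda=\pi^{-1/2}e^{i\lambda s}$, for $\lambda\in\theta+2\Z$, form an orthonormal basis of $L^2(I)$. For $f\in C_c^\infty(I)$, integration by parts and Parseval's identity give
$$\langle F(D)f,f\rangle=\sum_\lambda F(\lambda)\,|\langle f,e_\lambda\rangle|^2\geq0 .$$
Now apply (1) and the density of $C_c^\infty(\R)$ in $\cS(\R)$.
\end{proof}

\section{Products that are not positive}
\label{sec2}

The examples in \cite{FS} are positive because their roots are consecutive points of the spectrum of $N$. The operator $T$ has a circle of self-adjoint extensions, with spectra $\theta+2\Z$. We take one positive polynomial in $T$ from each of two different extensions.

The next identity is a form of Jacobi's factorization proof of Wirtinger's inequality. The parameters $h$ and $\zeta$ will be needed in Section \ref{sec5}.

\begin{lemma}
\label{lem2.1}
Let $u,v,\zeta$ be hermitian elements of a complex $*$-algebra, and let $h,\mu\in\R$. Suppose that $\zeta$ commutes with $u$ and $v$, and that $[u,v]=i\zeta(1+hu)$. Put $S=vuv+u$. Then
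\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
(S-\mu)^2-\zeta^2(1+hS)=(S-\mu+i\zeta v)^*(S-\mu+i\zeta v).
\end{equation}
\end{lemma}

\begin{proof}
We have $[S,v]=v[u,v]v+[u,v]=i\zeta(v^2+1+hS)$. Substitute this into the expansion $(S-\mu)^2+\zeta^2v^2+i\zeta[S,v]$ of the right-hand side.
\end{proof}

Set
$$\alpha(t)=(t-\tfrac12)(t-\tfrac52),\quad \beta(t)=(t+\tfrac12)(t+\tfrac52),\quad \gamma=\alpha\beta=t^4-\tfrac{13}2t^2+\tfrac{25}{16}.$$
The elements in Theorem \ref{thm0.2} are $a=\alpha(T)$ and $b=\beta(T)$.

\begin{theorem}
\label{thm2.2}
The elements $\alpha(T)$ and $\beta(T)$ are commuting hermitian squares, and $\gamma(T)\notin\W(1)_+$. Consequently, $\sum_{nc}\W(d)^2\not\subseteq\W(d)_+$ for all $d\geq 1$.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{lem2.1} with $u=p$, $v=-x$, $\zeta=1$, $h=0$ and $\mu=\pm\frac32$.

By Lemma \ref{lem1.2}(1), every $f\in C_c^\infty(I)$ satisfies
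\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\langle\gamma(T)Uf,Uf\rangle=\|f''\|^2-\tfrac{13}{2}\|f'\|^2+\tfrac{25}{16}\|f\|^2 .
\end{equation}
The function $f_0=\cos^2s$ and its first derivative vanish at $\pm\pi/2$. Hence $f_0$ lies in the closure of $C_c^\infty(I)$ in the Sobolev space $H^2(I)$. Since $f_0'=-\sin 2s$ and $f_0''=-2\cos 2s$, we have
$$\|f_0\|^2=\frac{3\pi}8,\qquad \|f_0'\|^2=\frac\pi2,\qquad \|f_0''\|^2=2\pi .$$
The right-hand side of \eqref{E2.2.1} is continuous on $H^2(I)$, and its value at $f_0$ is
$$2\pi-\frac{13\pi}{4}+\frac{75\pi}{128}=-\frac{85\pi}{128}.$$
It is therefore negative for some $f\in C_c^\infty(I)$. For general $d$, test $\gamma(T)$ on $Uf\otimes g$ with $0\ne g\in\cS(\R^{d-1})$.
\end{proof}

\begin{theorem}
\label{thm2.3}
\begin{enumerate}
\item[(1)]
For every $m\geq 1$ there are commuting $a,b\in\W(1)_+$ with $\ind(ab)\geq m$.
\item[(2)]
For $d\geq2$ there are commuting hermitian squares $a,b\in\W(d)$ such that $ab$ is unbounded below and $\ind(ab)=\infty$.
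\end{enumerate}
\end{theorem}

\begin{proof}
Fix $f\in C_c^\infty(I)$ with $\kappa:=\langle\gamma(D)f,f\rangle<0$.

(1) For a positive even integer $M$, put
$$a=\prod_{l=1}^m\alpha(T-lM),\qquad b=\prod_{l=1}^m\beta(T-lM).$$
Each $\alpha(t-lM)$ is nonnegative on $\frac12+2\Z$, and each $\beta(t-lM)$ is nonnegative on $-\frac12+2\Z$. By Lemma \ref{lem1.2}(2), both $a$ and $b$ are positive.

Let $\varphi_j=U(e^{ijMs}f)$ for $1\leq j\leq m$. Then
$$\langle ab\,\varphi_j,\varphi_k\rangle=\int_I e^{i(j-k)Ms}\Big(\prod_{l=1}^m\gamma\big(D+(j-l)M\big)f\Big)\overline f\,ds .$$
Apart from the exponential, the integrand is a polynomial in $M$ with coefficients in $C_c^\infty(I)$. For $j\neq k$, the integral therefore tends to $0$ as $M\to\infty$. For $j=k$, it equals
$$M^{4(m-1)}\Big(\kappa\prod_{l\neq j}(j-l)^4+O(M^{-1})\Big).$$
So the matrix $(\langle ab\,\varphi_j,\varphi_k\rangle)_{j,k}$ is negative definite for large $M$.

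(2) Let $T$ act in the first variable, and take $a=x_2\alpha(T)x_2$ and $b=\beta(T)$. For $g\in\cS(\R^{d-1})$ we get
$$\langle ab\,(Uf\otimes g),Uf\otimes g\rangle=\kappa\,\|x_2g\|^2 .$$
This is negative for all $g\neq0$, and it tends to $-\infty$ when such a $g$ is translated in the direction of $x_2$.
\end{proof}

\section{Positivity up to a denominator}
\label{sec3}

In this section we identify two weaker forms of positivity that commuting products preserve. Let
$$\Pi(d):=\{c=c^*\in\W(d)\mid s^*cs\in\W(d)_+\text{ for some nonzero } s\in \W(d)\}.$$

\begin{lemma}
\label{lem3.1}
\begin{enumerate}
\item[(1)]
$\Pi(d)$ is a quadratic module containing $\W(d)_+$, and $\Pi(d)\cap-\Pi(d)=\{0\}$.
\item[(2)]
Every element of $\Pi(1)$ has finite negative index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A denominator $s$ for $c$ may be replaced by any nonzero $su$. By the Ore condition, two elements of $\Pi(d)$ thus have a common denominator, and their sum lies in $\Pi(d)$. If the two elements are $c$ and $-c$, then $s^*cs=0$, so $c=0$. Finally, given $z$, write $zt=su$ with $t\neq0$. Then $t^*(z^*cz)t=u^*(s^*cs)u$ is positive.

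(2) Suppose that $s^*cs$ is positive and $s\neq0$. By continuity, the form of $c$ is nonnegative on the closure $V$ of $s\,\cS(\R)$ in $\cS(\R)$. It suffices to show that $V$ has finite codimension.

The annihilator of $V$ consists of the tempered distributions killed by the transpose of $s$. The leading coefficient of that operator has finitely many real zeros. On each complementary interval, the solutions form a finite-dimensional space. The solutions supported at one zero become, after a translation and the Fourier transform, polynomial solutions of a nonzero differential equation. These also form a finite-dimensional space. Hence the annihilator is finite-dimensional.
\end{proof}

We use two classical results.
\begin{enumerate}
\item[(a)]
Two commuting elements of $\W(1)$ are algebraically dependent. This goes back to Burchnall and Chaundy \cite{BC}; see \cite[Section 4]{Di}.
\item[(b)]
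Let $L$ be a formally real function field in one variable over $\R$. A nondegenerate quadratic form over $L$ of dimension at least $3$ is isotropic if it is indefinite at every ordering of $L$. This is due to Witt \cite{Wi}.
\end{enumerate}

\begin{theorem}
\label{thm3.2}
Let $a,b\in\Pi(d)$ be commuting and algebraically dependent. Then $ab\in\Pi(d)$. In particular, $\Pi(1)$ is a noncommutative preordering, and $\ind(ab)<\infty$ for all commuting $a,b\in\W(1)_+$.
\end{theorem}

\begin{proof}
We may assume that neither $a$ nor $b$ is a scalar. The ring $R=\R[a,b]$ is a commutative domain of transcendence degree one over $\R$, and all of its elements are hermitian. Its fraction field $L$ is therefore formally real.

The diagonal form $\langle1,a,b,-ab\rangle$ has determinant $-(ab)^2$ and represents $1$. So it is indefinite at every ordering of $L$. By (b), there are $u,v,w,s\in R$, not all zero, such that
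$$s\,ab\,s=u^2+vav+wbw .$$
The three summands on the right lie in $\Pi(d)$. If $s=0$, they all vanish by Lemma \ref{lem3.1}(1), which forces $u=v=w=0$. Hence $s\neq0$. Since $s\,ab\,s\in\Pi(d)$, we obtain $ab\in\Pi(d)$.

The remaining claims follow from (a) and Lemma \ref{lem3.1}(2).
\end{proof}

For arbitrary $d$, the valuation (V1) shows that commuting products never lead to $-1$.

\begin{proposition}
\label{pro3.3}
Every nonzero element of the noncommutative preordering generated by $\W(d)_+$ has a nonnegative leading form with respect to {\rm (V1)}.
\end{proposition}

\begin{proof}
Nonnegative leading forms cannot cancel in a sum. So the hermitian elements with nonnegative leading form, together with $0$, form a noncommutative preordering. We must show that it contains $\W(d)_+$.

Fix a unit vector $\varphi\in\cS(\R^d)$ and a point $(\xi,\eta)\in\R^{2d}$, and put $\varphi_t(x)=e^{it\eta\cdot x}\varphi(x-t\xi)$. If $c$ has degree $m$, then
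$$\langle c\varphi_t,\varphi_t\rangle=t^m\sigma(c)(\xi,\eta)+O(t^{m-1})\qquad(t\to\infty).$$
Thus $\sigma(c)\geq0$ when $c$ is positive.
\end{proof}

\section{Positivstellens\"atze of types III and IV}
\label{sec4}

The quartic oscillator $p^2+x^4$ has discrete spectrum, and its eigenfunctions lie in $\cS(\R)$ \cite[Chapter 2]{BS}. Let $E$ be its lowest eigenvalue and $\psi$ a corresponding eigenfunction. Throughout this section,
$$c:=p^2+x^4-E\in\W(1)_+ .$$

\begin{lemma}
\label{lem4.1}
If $b\in\W(1)$ commutes with a nonconstant polynomial in $c$, then $b\in\C[c]$.
\end{lemma}

\begin{proof}
We use the valuation (V2) and induct on $n=\deg b$. Put $F=\sigma(c)=p^2+x^4$ and $P=\sigma(b)$. By Lemma \ref{lem1.1}(2), $P$ Poisson commutes with a positive power of $F$. Hence $dF\wedge dP=0$.

Contracting with the Euler field $x\partial_x+2p\partial_p$ gives $4F\,dP=nP\,dF$. So $P^4/F^n$ is constant. Since $F=(p+ix^2)(p-ix^2)$ is squarefree, $4$ divides $n$ and $P=\lambda F^{n/4}$ for some $\lambda\in \C$. The element $b-\lambda c^{n/4}$ is zero or has smaller degree, and it satisfies the same hypothesis.
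\end{proof}

\begin{lemma}
\label{lem4.2}
If $b\in\W(1)$ and $b\psi=0$, then $b\in\W(1)c$.
\end{lemma}

\begin{proof}
Since $c$ is monic of order two, we can write $b=ec+r_1\frac{d}{dx}+r_0$ with $e\in \W(1)$ and $r_0,r_1\in\C[x]$. Then $r_1\psi'+r_0\psi=0$.

Suppose that $(r_0,r_1)\neq(0,0)$. As $\psi$ is a nonzero entire function, $r_1\neq0$ and $w=\psi'/\psi$ is rational. The equation $w'+w^2=x^4-E$ forces $w=\epsilon x^2+O(x)$ at infinity, where $\epsilon=\pm1$. Then $|\psi(x)|=\exp(\epsilon x^3/3+O(x^2))$ is unbounded at one end of the real line, a contradiction.
\end{proof}

\begin{lemma}
\label{lem4.3}
Let $0\neq f\in\C[t]$. If $f(c)\in\sum\W(1)^2$, then $f$ has even order at $t=0$.
\end{lemma}

\begin{proof}
We induct on $\deg f$, and may assume that $f(0)=0$. Write $f(c)=\sum b_j^*b_j$. Then $\sum\|b_j\psi\|^2=0$, so $b_j=e_jc$ by Lemma \ref{lem4.2}. Thus $f(c)=c\tau c$, where $\tau=\sum e_j^*e_j$.

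We have $c[\tau,c]c=[f(c),c]=0$, so $\tau$ commutes with $c$. By Lemma \ref{lem4.1}, $\tau=g(c)$ for some polynomial $g$. Then $f=t^2g$, and the induction hypothesis applies to $g$.
\end{proof}

\begin{theorem}
\label{thm4.4}
Regard $c$ as an element of $\W(d)_+$ acting in the first variable. No Positivstellensatz of type III or IV holds for $c$ in $\W(d)$.
\end{theorem}

\begin{proof}
Suppose that there is an identity \eqref{E0.1.1}. All the $b_j$ are nonzero, since $\W(d)$ is a domain.

Case 1: $d=1$. By Lemmas \ref{lem4.1} and \ref{lem4.3}, each $c_j$ is a polynomial in $c$ of even order at $0$. So the left-hand side is a polynomial in $c$ of odd order at $0$, and in particular it is nonconstant. Each $b_j$ commutes with $b_1\cdots b_n$, hence with this polynomial. By the same two lemmas, each $b_j$ is a polynomial in $c$ of even order at $0$. This is a contradiction.

Case 2: $d\geq2$. Take leading forms with respect to (V3), noting that $\sigma(c)=c$. By Lemma \ref{lem1.1}, we get an identity of type IV in $\W(1)\otimes\C[z_1,\dots,z_{2d-2}]$. Evaluate the $z_j$ at a real point at which none of the finitely many factors vanishes. This gives an identity of type IV in $\W(1)$, contrary to Case 1.
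\end{proof}

\section{Enveloping algebras}
\label{sec5}

We now transfer Theorem \ref{thm2.2} to $\E(\fg)$. We first reduce to four kinds of solvable subalgebras, and then recover the operator $T$ as a limit.

\subsection{Reduction to solvable subalgebras}

\begin{lemma}
\label{lem5.1}
Let $\fh\subseteq\fg$ be a solvable subalgebra, and let $H\subseteq G$ be its integral subgroup, with its Lie group topology. If $c\in\E(\fh)\cap\E(\fg)_+$, then $d\rho(c)$ is positive for every unitary representation $\rho$ of $H$.
\end{lemma}

\begin{proof}
Let $c$ act on test functions through the left regular representation. For $f\in C_c^\infty(G)$, put $F=f^**(cf)$. In every unitary representation $\pi$ of $G$ we have
\begin{equation}
\label{E5.1.1}\tag{E5.1.1}
\pi(F)=\pi(f)^*\,d\pi(c)\,\pi(f).
\end{equation}
Taking $\pi$ irreducible shows that $F$ is positive in $C^*(G)$. Taking $\pi$ regular, and letting $f$ run through an approximate identity, shows that $c$ is positive on $C_c^\infty(G)$.

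Let $\varphi\in C_c^\infty(H)$, and let $O$ be a relatively compact open neighborhood of its support in $H$. If $\Sigma$ is a small enough transversal to $\fh$ at the identity, multiplication $O\times\Sigma\to G$ is an open embedding. By left invariance, Haar measure on $G$ pulls back to the product of Haar measure on $H$ and a smooth measure on $\Sigma$. Testing $c$ on $\varphi\otimes\chi$, with $0\neq\chi\in C_c^\infty(\Sigma)$, gives $\langle c\varphi,\varphi\rangle\geq0$.

It follows that $f^**(cf)$ is positive in the reduced $C^*$-algebra of $H$ for all $f\in C_c^\infty(H)$. Since $H$ is solvable, it is amenable, so its reduced and full $C^*$-algebras coincide \cite[Section 3.5]{Gr}. Now apply \eqref{E5.1.1} to $H$ and $\rho$, again with an approximate identity.
\end{proof}

\begin{lemma}
\label{lem5.2}
If $\fg$ is not compact, it has a subalgebra $\fh$ with one of the following bases. Brackets that are not listed vanish.
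\begin{enumerate}
\item[(a)] $X,Y$, with $[X,Y]=Y$.
\item[(b)] $X,Y_1,Y_2$, with $[X,Y_1+iY_2]=\lambda(Y_1+iY_2)$ and $\operatorname{Re}\lambda=\frac12$.
\item[(c)] $X,Y,Z$, with $[X,Y]=Z$.
\item[(d)] $X,Y_1,Y_2$, with $[X,Y_1+iY_2]=i(Y_1+iY_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $\ad X$ acts nontrivially on an abelian ideal. A nonzero eigenvalue of this action gives (a), (b) or (d), after rescaling $X$. If the action is nilpotent, it gives (c).

Now suppose that every abelian ideal is central. If the radical is not abelian, let $\mathfrak n$ be the last nonabelian term of its derived series. Then $[\mathfrak n,\mathfrak n]$ is central, and two noncommuting elements of $\mathfrak n$ give (c). If the radical is abelian, then $\fg$ is reductive with a noncompact semisimple part. A restricted root vector then gives (a).
\end{proof}

\subsection{Classification}

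\begin{lemma}
\label{lem5.3}
Let $\fh$ be as in Lemma \ref{lem5.2}, and let $H$ be any connected Lie group with Lie algebra $\fh$. There are hermitian elements $y,q,\zeta\in\E(\fh)$ with the following properties.
\begin{enumerate}
\item[(1)]
$\zeta$ is central and $[y,q]=i\zeta y$.
\item[(2)]
The smooth vectors of some unitary representation of $H$ contain an isometric copy of $C_c^\infty(\R)$ on which $y=e^s$, $q=-i\,d/ds$ and $\zeta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde H$ be the universal cover of $H$. In cases (b) and (d), write $y_j=-iY_j$.

Cases (a) and (b): The center of $\widetilde H$ is trivial, so $H=\widetilde H$. Put $\zeta=1$ and $q=-iX$. Let $y=-iY$ in case (a), and $y=y_1^2+y_2^2$ in case (b). Then $[X,y]=y$, which gives (1). For (2), use the representation on $L^2(\R)$ with $X=d/ds$ and with $Y=ie^s$ or $y_1+iy_2=e^{\lambda s}$, respectively.

Case (c): The kernel of $\widetilde H\to H$ is a discrete subgroup of $\exp(\R Z)$. After rescaling $Y$ and $Z$, the representation $X=d/dr$, $Y=ir$, $Z=i$ on $L^2(\R)$ therefore descends to $H$. Put
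$$y=-iY,\qquad \zeta=-iZ,\qquad q=-\tfrac i2(yX+Xy).$$
Then (1) holds, and in the representation $y=r$ and $q=-i(r\frac d{dr}+\frac12)$. The isometry in (2) sends $f$ to the function $r^{-1/2}f(\log r)$ on $r>0$, extended by zero.

Case (d): For $f\in\R[y_1,y_2]$, put $f'=[X,f]$ and $L_f=-\frac i2(fX+Xf)$. A direct computation gives $[L_f,L_g]=-iL_{fg'-gf'}$. Set
$$\zeta=y_1^2+y_2^2,\qquad y=L_{y_2^2},\qquad q=L_{y_1y_2}.$$
Since $y_1'=-y_2$ and $y_2'=y_1$, property (1) follows.

The representation $X=d/d\theta$, $y_1+iy_2=e^{i\theta}$ on $L^2(\R/2\pi\Z)$ is trivial on the center $\exp(2\pi\Z X)$ of $\widetilde H$, so it descends to $H$. On $0<\theta<\pi$, make the unitary change of variable $r=-\cot\theta$. Schwartz functions of $r$ correspond to functions that are flat at $0$ and $\pi$, and these extend by zero to smooth vectors. On them,
$$y=-i\frac{d}{dr},\qquad q=i\Big(r\frac d{dr}+\frac12\Big),\qquad\zeta=1.$$
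The Fourier transform turns these operators into those of case (c).
\end{proof}

\begin{theorem}
\label{thm5.4}
The following are equivalent for a finite-dimensional real Lie algebra $\fg$.
\begin{enumerate}
\item[(1)] $\fg$ is compact.
\item[(2)] $\E(\fg)_+$ is a noncommutative preordering.
\item[(3)] The product of any two commuting hermitian squares lies in $\E(\fg)_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fg$ is compact, all irreducible unitary representations of $G$ are finite-dimensional. Commuting positive matrices have a positive product, so (1) implies (2). Hermitian squares are positive, so (2) implies (3).

Suppose that $\fg$ is not compact. Take $\fh$ from Lemma \ref{lem5.2}, and apply Lemma \ref{lem5.3} to its integral subgroup $H$. For $h>0$, set
$$u=\frac{y-1}{h},\qquad v=hq,\qquad S_h=vuv+u .$$
Then $[u,v]=i\zeta(1+hu)$. By Lemma \ref{lem2.1}, the elements
$$a_h=(S_h-\tfrac32)^2-\zeta^2(1+hS_h),\qquad b_h=(S_h+\tfrac32)^2-\zeta^2(1+hS_h)$$
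are commuting hermitian squares in $\E(\fh)$.

Pass to the representation of Lemma \ref{lem5.3}(2), and rescale unitarily by $s=hx$. Then $v=p$ and $u=(e^{hx}-1)/h$. As $h\to0$, the function $u$ tends to $x$ together with all derivatives, uniformly on compact sets. Hence, for every $\varphi\in C_c^\infty(\R)$,
$$\langle a_hb_h\varphi,\varphi\rangle\longrightarrow\langle\gamma(pxp+x)\varphi,\varphi\rangle .$$

The Fourier automorphism $x\mapsto p$, $p\mapsto-x$ sends $T$ to $-(pxp+x)$, and the polynomial $\gamma$ is even. By Theorem \ref{thm2.2} and density, the limit is negative for some $\varphi\in C_c^\infty(\R)$. So for small $h$ the product $a_hb_h$ is not positive in this representation of $H$. By Lemma \ref{lem5.1}, it does not lie in $\E(\fg)_+$, and (3) fails.
\end{proof}

Theorem \ref{thm3.2} leaves one case open.

\begin{question}
Let $d\geq2$, and let $a,b\in\W(d)_+$ be commuting and algebraically independent. Is $s^*abs$ positive for some nonzero $s\in\W(d)$?
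\end{question}

\end{document}
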